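\documentclass[12pt,reqno]{amsart}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ct}{\tilde{\mathcal{C}}}
\newcommand{\Lt}{\tilde{L}^\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\mb}{\bar{m}}
\newcommand{\nb}{\bar{n}}
\newcommand{\uu}{\mathbf{u}}
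\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[A short proof for a viscous liquid-gas model]{A short proof of global
well-posedness for a viscous liquid-gas two-phase flow model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hao and Li on global solutions of a
compressible viscous liquid-gas model in $\R^d$, $d\gs2$, with small data in
critical Besov spaces. One linear system with constant coefficients is used
twice: in Eulerian coordinates for the low frequencies, and in Lagrangian
coordinates for the high ones. No commutator estimate, effective velocity or
compactness argument is needed. Uniqueness holds in the whole existence class,
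also for $d=2$. We show that one term of the estimate originally stated can be
infinite, and we correct it.
\end{abstract}

\maketitle

\section{Introduction}

When a gas is finely dispersed in a liquid, as in a pipeline or a wellbore, the
mixture is usually described by averaged equations. In a drift-flux model each
phase keeps its own mass balance, and one momentum balance serves for both. If
the phases move together and the inertia of the gas is neglected, one arrives at
the following problem in $\R^d$, $d\gs2$:
\begin{equation}\label{eq.sys}
\left\{\begin{aligned}
 &m_t+\dive(m\uu)=0,\qquad n_t+\dive(n\uu)=0,\\
 &(m\uu)_t+\dive(m\uu\otimes\uu)+\nabla P(m,n)=\cL\uu,\\
 &(m,n,\uu)|_{t=0}=(m_0,n_0,\uu_0).
\end{aligned}\right.
\end{equation}
Here $m$ and $n$ are the masses of liquid and gas per unit volume, $\uu$ is the
velocity, and $\cL=\mu\Delta+(\mu+\lambda)\nabla\dive$. The pressure is given,
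with positive constants $C_0,k_0,a_0$, by
\begin{equation}\label{eq.P}
 P=C_0(\Lambda-\beta),\qquad \beta=k_0-m-a_0n,\qquad
 \Lambda=\sqrt{\beta^2+4k_0a_0n}.
\end{equation}

Global weak solutions were constructed by Evje and Karlsen \cite{EK} in one
dimension, and by Yao, Zhang and Zhu \cite{YZZ} in two dimensions for small
energy. Hao and Li \cite{HL} brought Danchin's theory in critical spaces
\cite{D00} to this model. Their main theorem, \cite[Theorem 1.1]{HL}, asserts
global existence and uniqueness near a constant state $(\mb,\nb,0)$. The argument
uses commutator estimates for a linear system with convection, a Friedrichs
scheme, bounds on time derivatives and compactness. Uniqueness is proved in a
lower norm and requires smoother data if $d=2$.

The closest later results we know are those of Zhai, Li and Zhou \cite{ZLZ} and
of Li, Ni and Wang \cite{LNW}. They obtain the estimate of Theorem \ref{thm.main}
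below when $P$ is a power of $n$, with the pressure as an unknown. The proof in
\cite{ZLZ} combines the Helmholtz decomposition, an energy estimate for low
frequencies, Haspot's effective velocity \cite{H} above a large frequency
threshold, and commutator estimates for three transport equations. Both papers
refer to the barotropic case for the local theory.

Our proof rests on the following observation. The pressure and the velocity
satisfy the \emph{same} linear system with constant coefficients in Eulerian and
in Lagrangian coordinates; only the quadratic source terms differ. The Eulerian
sources lose a derivative, which does not matter at low frequencies. The
Lagrangian sources lose no derivative, and are troublesome only at low
frequencies. Since the flow preserves the relevant norms up to constants
independent of time, each frequency range can be treated in the coordinates that
suit it. The global estimate then closes in one chain of inequalities,
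\eqref{eq.chain}. The Lagrangian equation also gives the local solution by a
contraction, so that no approximate solutions are needed. All the nonlinear
estimates we use, including the product law, are proved here.

Several ingredients are borrowed. The transported ratio $n/m$ is used in
\cite{HL}, and the pressure is taken as an unknown in \cite{ZLZ} and, for the
inviscid liquid-gas model, in \cite{WLC}. The linear energy is that of
\cite{D00}, arranged like the entropy of Bresch and Desjardins \cite{BD}. The
local contraction and the invariance of Besov spaces under the flow follow
Danchin and Mucha \cite{DM} and Danchin \cite{D14}. The duality argument in
Lemma \ref{lem.reg} is in the spirit of Lions and Masmoudi \cite{LM}. Lagrangian
coordinates have been applied to individual high-frequency blocks of a
paralinearized system in \cite{CD,CMZ}, and to the global problem in a bounded
domain, where there are no low frequencies, in \cite{DT}. What we have not seen
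elsewhere is the use of the two full sets of coordinates to reduce the global
estimate in $\R^d$ to constant coefficients.

We now fix the notation. We write $f\lesssim g$ for $f\ls Cg$, and $f\simeq g$
if also $g\lesssim f$. Constants and smallness thresholds may depend on $d$, the
coefficients and $(\mb,\nb)$, but never on $T$. The spaces $B^r$, $B^{r,r'}$,
$\Lt_T$ and $\Ct_T$ are defined in the appendix, and the norm of a tuple is the
sum of the norms of its entries. Solutions are meant in the sense of
distributions. We put
\begin{gather*}
 s=d/2,\qquad p=P(m,n)-P(\mb,\nb),\qquad \theta=n/m-\nb/\mb,\\
 e(t)=\norm{(m-\mb,n-\nb)(t)}_{B^{s-1,s}}+\norm{\uu(t)}_{B^{s-1}},
 \qquad e_0=e(0).
\end{gather*}

\begin{definition}
For $0<T\ls\infty$, let $V_T=\Ct_T(B^{s-1})\cap L^1_T(B^{s+1})$ and
\begin{align*}
 \norm{(p,\uu)}_{E_T}&=\norm{p}_{\Lt_T(B^{s-1,s})}
   +\norm{p}_{L^1_T(B^{s+1,s})}+\norm{\uu}_{V_T},\\
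 \norm{(p,\uu)}_{E'_T}&=\norm{(p,\uu)}_{\Lt_T(B^{s-1})}
   +\norm{(p,\uu)}_{L^1_T(B^{s+1,s-1})}.
\end{align*}
The two norms agree at low frequencies, and the second is weaker at high
frequencies.
\end{definition}

\begin{theorem}[Global well-posedness for small data]\label{thm.main}
Assume that $d\gs2$, $\mu>0$ and $2\mu+d\lambda\gs0$, and that either
$\mb,\nb>0$, or $\nb=0$ and $\mb>k_0$. For some $\sigma,Q>0$, the following holds
for all data with $m_0-\mb,\,n_0-\nb\in B^{s-1,s}$, $\uu_0\in B^{s-1}$ and
$e_0\ls\sigma$.

{\rm(i)} Existence: there is a solution of \eqref{eq.sys} with
\begin{gather}
 m-\mb,\ n-\nb\in\CC(\R^+;B^{s-1,s}),\qquad \uu\in\CC(\R^+;B^{s-1}),
 \label{eq.class}\\
 \norm{(m-\mb,n-\nb,\theta)}_{\Lt_\infty(B^{s-1,s})}
 +\norm{(p,\uu)}_{E_\infty}\ls Qe_0.\label{eq.est}
\end{gather}

{\rm(ii)} Uniqueness: every solution of \eqref{eq.sys} in the class
\eqref{eq.class} coincides with this one. The same is true if the condition on
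$\uu$ in \eqref{eq.class} is replaced by $\uu\in\CC(\R^+;B^s)$.
\end{theorem}

Part (ii) covers the uniqueness classes of both Theorem 1.1 and Theorem 2.1 of
\cite{HL}. For $d=2$, it needs neither smoother data nor the condition
$\mu+\lambda>0$ assumed there.

Part (i) differs from the statement in \cite{HL} in one term. With
\[
 M=a(m-\mb)+ba_0\theta
\]
for certain constants $a,b>0$, that statement bounds five norms by $Qe_0$. Four of
them are those of $M$ and $\theta$ in $\Lt_\infty(B^{s-1,s})$ and the two norms of
$\uu$ in $V_\infty$, and these bounds follow from \eqref{eq.est}. The fifth is the
norm of $M$ in $L^1(\R^+;B^{s+1,s})$, where \eqref{eq.est} has $p$ instead of $M$.
A change is unavoidable, because the fifth bound is false as stated.

\begin{proposition}\label{prop.false}
Under the assumptions of Theorem \ref{thm.main}, let $(a,b)\ne(0,0)$. There are
smooth data with $e_0$ arbitrarily small whose solution satisfies
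$\norm{M}_{L^1(\R^+;B^{s+1,s})}=\infty$.
\end{proposition}

\begin{remark}
The proof of Theorem \ref{thm.main} applies to any pressure that is real analytic
near $(\mb,\nb)$ and satisfies $mP_m+nP_n>0$ there. The local theory for large
data in \cite{HL} is a separate result, which we neither use nor discuss.
\end{remark}

Section \ref{sec.gwp} contains the proof of Theorem \ref{thm.main}: the two forms
of the system are derived in Subsection \ref{ss.ref}, the \emph{a priori}
estimates in Subsection \ref{ss.est}, and existence and uniqueness in Subsection
\ref{ss.ex}. Proposition \ref{prop.false} is proved in Section \ref{sec.stat}.
The appendix treats products and changes of variables in Besov spaces.

\section{Global well-posedness for small data}\label{sec.gwp}

\subsection{Two reformulations of the system}\label{ss.ref}

The assumptions give $\mu+\lambda\gs0$, as well as $\Lambda>0$ and $P>0$ at
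$(\mb,\nb)$. Near this point, therefore, $P$ is analytic and
\[
 \Gamma(m,n):=mP_m+nP_n=\frac{(m+a_0n)P+2C_0k_0a_0n}{\Lambda}>0.
\]
Let $\gamma=\Gamma(\mb,\nb)$ and $\nu=2\mu+\lambda$. We take $\mb$, $\nu/\gamma$
and $\nu/\sqrt{\gamma\mb}$ as units of density, time and length. This divides the
pressure by $\gamma$ and the viscosities by $\nu$, and replaces all norms by
equivalent ones. After subtracting a constant from $P$, we may thus assume in this
section that
\[
 \mb=1,\qquad P(1,\nb)=0,\qquad \Gamma(1,\nb)=1,\qquad 2\mu+\lambda=1.
\]

We call $(m,n,\uu)$ \emph{regular} on $[0,T]$, $T<\infty$, if it has the
continuity \eqref{eq.class} on $[0,T]$ and $\uu\in V_T$. Consider such a triple,
with initial value $(m_0,n_0,\uu_0)$ and with $\max e(t)+\norm{\uu}_{V_T}$ small.
Then $\uu\in L^2_T(L^\infty)$, $D\uu\in L^1_T(L^\infty)$ and
$\nabla m,\nabla n,\cL\uu\in L^1_T(L^d)$. If the triple solves \eqref{eq.sys},
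the chain rule shows that $(p,\uu)$ solves
\begin{equation}\label{eq.lin}
 p_t+\dive\uu=F,\qquad \uu_t-\cL\uu+\nabla p=\GG
\end{equation}
with the Eulerian sources
\begin{equation}\label{eq.E}
\begin{aligned}
 F_E&=-\uu\cdot\nabla p+(1-\Gamma(m,n))\dive\uu,\\
 \GG_E&=-\uu\cdot\nabla\uu+(m^{-1}-1)(\cL\uu-\nabla p).
\end{aligned}
\end{equation}

Next let $X(t,y)$ be the flow of $\uu$, which is described in Lemma
\ref{lem.flow}, and set
\begin{equation}\label{eq.Z}
\begin{gathered}
 \vv=\uu\circ X,\qquad q=p\circ X,\\
 Z=DX-I=\int_0^tD\vv\,d\tau,\qquad A=(I+Z)^{-1},\qquad J=\det(I+Z).
\end{gathered}
\end{equation}
We have $\cL\uu=\dive\bS(D\uu)$, where $\bS(H)=\mu H+(\mu+\lambda)(\tr H)I$ and
the divergence is taken row by row. For a test function $\varphi$ and
$\psi=\varphi\circ X$,
\[
 (\varphi_t+\uu\cdot\nabla\varphi)\circ X=\psi_t,\qquad
 (D\varphi)\circ X=D\psi\,A,\qquad dx=J\,dy.
\]
If one of $\varphi,\psi$ is smooth, the other has bounded space derivatives and a
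time derivative in $L^2_T(L^\infty)$, so it is still a valid test function by
mollification. Substituting in the weak formulation, we find that \eqref{eq.sys}
is equivalent to
\begin{gather}
 (m,n)\circ X=(m_0,n_0)/J,\label{eq.mass}\\
 m_0\vv_t=\cL\vv+\dive(\cR(Z)D\vv)-JA^{\mathsf T}\nabla q,
 \qquad q=P(m_0/J,n_0/J),\label{eq.mom}
\end{gather}
where $\cR(Z)H=J\,\bS(HA)A^{\mathsf T}-\bS(H)$. Since $J_t=J\tr(D\vv\,A)$, the
pair $(q,\vv)$ then solves \eqref{eq.lin} too, with the Lagrangian sources
\begin{equation}\label{eq.L}
\begin{aligned}
 F_L&=\tr\big[D\vv\,\big(I-\Gamma(m_0/J,n_0/J)A\big)\big],\\
 \GG_L&=(m_0^{-1}-1)\cL\vv+m_0^{-1}\dive(\cR(Z)D\vv)
        +(I-m_0^{-1}JA^{\mathsf T})\nabla q.
\end{aligned}
\end{equation}
The exact formulas will not matter. We only use that $q$, $I-\Gamma A$,
$m_0^{-1}-1$, $\cR(Z)$ and $I-m_0^{-1}JA^{\mathsf T}$ are analytic functions of
\[
 W=(Z,\,m_0-1,\,n_0-\nb)
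\]
that vanish at $W=0$, so that Lemma \ref{lem.an} applies to them.

\subsection{A priori estimates}\label{ss.est}

Write $f_k=\Delta_kf$ for the dyadic blocks. Because
$-(\cL\zz,\zz)\gs\mu\norm{D\zz}_2^2$, the semigroup $e^{t\cL}$ decays like
$e^{-c4^kt}$ on the $k$th block. The solution of $\zz_t-\cL\zz=\bg$ therefore
satisfies
\begin{equation}\label{eq.heat}
 \norm{\zz_k}_{L^\infty_T(L^2)}+\norm{(\partial_t\zz_k,4^k\zz_k)}_{L^1_T(L^2)}
 \lesssim\norm{\zz_k(0)}_2+\norm{\bg_k}_{L^1_T(L^2)}.
\end{equation}

\begin{proposition}\label{prop.lin}
Every solution $(p,\uu)\in\CC([0,T];B^{s-1})$ of \eqref{eq.lin} satisfies
\begin{align}
 \norm{(p,\uu)}_{E'_T}&\lesssim\norm{(p,\uu)(0)}_{B^{s-1}}
   +\norm{(F,\GG)}_{L^1_T(B^{s-1})},\label{eq.low}\\
 \norm{(p,\uu)}_{E_T}&\lesssim\norm{(p,\uu)}_{E'_T}+\norm{p(0)}_{B^s}
   +\norm{F}_{L^1_T(B^s)}+\norm{\GG}_{L^1_T(B^{s,s-1})}.\label{eq.high}
\end{align}
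\end{proposition}

\begin{proof}
First let $F=0$ and $\GG=0$. As $2\mu+\lambda=1$, we have
$(\uu+\nabla p)_t=\mu(\Delta\uu-\nabla\dive\uu)-\nabla p$. The operator
$\Delta-\nabla\dive$ is nonpositive and its range is orthogonal to gradients.
Hence
\begin{align}
 \tfrac12\tfrac{d}{dt}\big(\norm{p_k}_2^2+\norm{\uu_k}_2^2\big)
   &\ls-\mu\norm{D\uu_k}_2^2,\label{eq.en}\\
 \tfrac12\tfrac{d}{dt}\big(\norm{p_k}_2^2+\norm{\uu_k+\nabla p_k}_2^2\big)
   &\ls-\norm{\nabla p_k}_2^2.\nonumber
\end{align}
Let $\omega_k=\max(1,2^k)$. The sum of the two energies is comparable to
$\norm{(\omega_kp_k,\uu_k)}_2^2$, so it decays at the exponential rate
$c\,4^k\omega_k^{-2}=c\min(1,4^k)$.

For general sources, set
$\delta_k=\norm{(\omega_kp_k,\uu_k)(0)}_2+\norm{(\omega_kF_k,\GG_k)}_{L^1_T(L^2)}$.
Duhamel's formula gives
\begin{equation}\label{eq.block}
 \norm{(\omega_kp_k,\uu_k)}_{L^\infty_T(L^2)}
 +\min(2^k,4^k)\norm{p_k}_{L^1_T(L^2)}+4^k\norm{\uu_k}_{L^1_T(L^2)}
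 \lesssim\delta_k,
\end{equation}
where for $k>0$ the third term is bounded by means of the second and
\eqref{eq.heat}, with $\bg=\GG-\nabla p$. Multiply by $2^{k(s-1)}$ and sum over
$k>0$. This proves \eqref{eq.high}, since the blocks $k\ls0$ contribute equally to
$E_T$ and $E'_T$.

Define $\delta'_k$ like $\delta_k$, but without the factors $\omega_k$. By
\eqref{eq.en} and Duhamel's formula,
$\norm{(p_k,\uu_k)}_{L^\infty_T(L^2)}\lesssim\delta'_k$. Dividing
\eqref{eq.block} by $\omega_k$ gives
$\min(1,4^k)\norm{(p_k,\uu_k)}_{L^1_T(L^2)}\lesssim\delta'_k$. Multiplying by
$2^{k(s-1)}$ and summing over all $k$, we get \eqref{eq.low}.
\end{proof}

For a regular solution of \eqref{eq.sys} on $[0,T]$, put
\[
 N(T)=\norm{(m-1,n-\nb)}_{\Lt_T(B^{s-1,s})}+\norm{(p,\uu)}_{E_T}.
\]

\begin{proposition}\label{prop.apriori}
There are $\eta>0$ and $Q_1\gs1$, independent of $T$, such that $N(T)\ls\eta$
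implies $N(T)\ls Q_1e_0$.
\end{proposition}

\begin{proof}
Write $N=N(T)$. For small $\eta$, Lemmas \ref{lem.cv} and \ref{lem.flow} give
\begin{equation}\label{eq.equiv}
 \norm{W}_{L^\infty_T(B^s)}\lesssim N,\qquad
 \norm{(q,\vv)}_{E_T}\simeq\norm{(p,\uu)}_{E_T},\qquad
 \norm{(q,\vv)}_{E'_T}\simeq\norm{(p,\uu)}_{E'_T}.
\end{equation}

\emph{Step 1: The Eulerian sources.} By the Cauchy--Schwarz inequality,
\[
 \norm{\uu}_{B^s}^2\ls\norm{\uu}_{B^{s-1}}\norm{\uu}_{B^{s+1}},\qquad
 \norm{p}_{B^s}^2\ls\norm{p}_{B^{s-1,s}}\norm{p}_{B^{s+1,s}}.
\]
Thus $(p,\uu)$ is $O(N)$ in $L^2_T(B^s)$, and the two convection terms in
\eqref{eq.E} are $O(N^2)$ in $L^1_T(B^{s-1})$ by \eqref{eq.mult}. Each remaining
term is a coefficient of size $O(N)$ in $L^\infty_T(B^{s-1,s})$ times one of
$\dive\uu$, $\cL\uu$, $\nabla p$, which are $O(N)$ in $L^1_T(B^{s,s-1})$. So, by
\eqref{eq.hyb},
\[
 \norm{(F_E,\GG_E)}_{L^1_T(B^{s-1})}\lesssim N^2.
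\]

\emph{Step 2: The Lagrangian sources.} By \eqref{eq.equiv}, $D\vv$ is $O(N)$ in
$L^1_T(B^s)$ and $\nabla q$ is $O(N)$ in $L^1_T(B^{s,s-1})$. Every term of
\eqref{eq.L} also contains a coefficient of size $O(N)$ in $L^\infty_T(B^s)$. So,
by \eqref{eq.mult},
\[
 \norm{F_L}_{L^1_T(B^s)}+\norm{\GG_L}_{L^1_T(B^{s,s-1})}\lesssim N^2.
\]

\emph{Step 3: Conclusion.} We apply \eqref{eq.high} to $(q,\vv)$ and
\eqref{eq.low} to $(p,\uu)$, and pass between the two pairs by \eqref{eq.equiv}:
\begin{equation}\label{eq.chain}
\begin{aligned}
 \norm{(p,\uu)}_{E_T}\lesssim\norm{(q,\vv)}_{E_T}
 &\lesssim\norm{(q,\vv)}_{E'_T}+e_0+N^2\\
 &\lesssim\norm{(p,\uu)}_{E'_T}+e_0+N^2\lesssim e_0+N^2.
\end{aligned}
\end{equation}
By \eqref{eq.mass} we have $\theta=\theta(0)\circ X^{-1}$, so Lemma \ref{lem.cv}
gives $\norm{\theta}_{\Lt_T(B^{s-1,s})}\lesssim e_0$. The map
$(m,n)\mapsto(p,\theta)$ has Jacobian determinant $\Gamma(1,\nb)=1$ at $(1,\nb)$.
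Applying Lemma \ref{lem.an} to its analytic local inverse, we obtain
$N\lesssim e_0+N^2$. The last term is absorbed if $\eta$ is small.
\end{proof}

\subsection{Global existence and uniqueness}\label{ss.ex}

\emph{Step 1: Local solutions.} With $Z$, $A$, $J$ and $q$ expressed through
$\vv$, \eqref{eq.mom} is an equation for $\vv$ alone:
\[
 \vv_t-\cL\vv=\bg(\vv):=(m_0^{-1}-1)\cL\vv+m_0^{-1}\dive(\cR(Z)D\vv)
 -m_0^{-1}JA^{\mathsf T}\nabla q.
\]
Let $\Psi(\vv)$ be the solution of $\zz_t-\cL\zz=\bg(\vv)$, $\zz(0)=\uu_0$. The
map $\vv\mapsto Z$ is linear, and for $T\ls1$
\[
 \norm{Z}_{\Lt_T(B^{s-1,s})}\lesssim\norm{\vv}_{L^1_T(B^{s,s+1})}
 \lesssim\norm{\vv}_{V_T}.
\]
Let $\rho$ be small, $e_0\ls\rho$, and let $\vv,\vv'$ lie in the closed ball
$K_T$ of radius $\rho$ about $0$ in $V_T$. Lemma \ref{lem.an} and \eqref{eq.mult}
give
\[
 \norm{\bg(\vv)-\bg(\vv')}_{L^1_T(B^{s-1})}\lesssim(\rho+T)\norm{\vv-\vv'}_{V_T},
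 \qquad\norm{\bg(0)}_{L^1_T(B^{s-1})}\lesssim e_0.
\]
The factor $\rho$ comes from the first two terms of $\bg$. The factor $T$ comes
from the third, which is a Lipschitz function of $W\in B^s$ with values in
$B^{s-1}$.

By \eqref{eq.heat}, we can fix $\rho$ and $T_0\in(0,1]$ so that $\Psi$ is
$\frac12$-Lipschitz on $K_T$ for all $T\ls T_0$. Moreover
$\norm{\Psi(0)}_{V_T}\lesssim e_0$. Hence there is $\sigma_0>0$ such that, for
$e_0\ls\sigma_0$, $\Psi$ maps $K_T$ into itself and has exactly one fixed point
$\vv$ there, with $\norm{\vv}_{V_T}\lesssim e_0$.

Take $T=T_0$ and $X=\id+\int_0^t\vv\,d\tau$. If $\sigma_0$ is small, Lemma
\ref{lem.cv} applies to $X$. Define $\uu=\vv\circ X^{-1}$, whose flow is $X$, and
define $(m,n)$ by \eqref{eq.mass}. As $W$ is $O(e_0)$ in $\Ct_T(B^{s-1,s})$,
Lemmas \ref{lem.an} and \ref{lem.cv} show that $m-1$, $n-\nb$ and $p$ are
$O(e_0)$ in this space, and that $\uu$ is $O(e_0)$ in $V_T$. By Subsection
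\ref{ss.ref}, we have a regular solution of \eqref{eq.sys} with
$N(T_0)\ls C_1e_0$.

\medskip
\emph{Step 2: Global solutions.} Choose $\sigma$ with $Q_1\sigma\ls\sigma_0$ and
$(1+C_1)Q_1\sigma\ls\eta$. Suppose that we have a regular solution on $[0,T]$
with $N(T)\ls Q_1e_0$. This holds for $T=T_0$ by Step 1 and Proposition
\ref{prop.apriori}. Since $e(T)\ls N(T)\ls\sigma_0$, Step 1 extends the solution
to $[0,T+T_0]$, with
\[
 N(T+T_0)\ls(1+C_1)N(T)\ls\eta.
\]
Proposition \ref{prop.apriori} then gives $N(T+T_0)\ls Q_1e_0$. By induction the
solution is global, and $N(\infty)\ls Q_1e_0$. Lemma \ref{lem.an} supplies the
bound for $\theta$, and part (i) is proved.

\medskip
\emph{Step 3: Regularity of other solutions.} The solutions in part (ii) are not
assumed to have a Lipschitz velocity. The following lemma shows that they do.

\begin{lemma}\label{lem.reg}
Let $(m,n,\uu)$ solve \eqref{eq.sys} on $[0,T]$, $T\ls1$, with the continuity
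\eqref{eq.class}. If $\eps=\max_{[0,T]}e(t)$ is small enough, then $\uu\in V_T$
and $\norm{\uu}_{V_T}\lesssim\eps$.
\end{lemma}

\begin{proof}
For $r=\pm(s-1)$, let $Y^r$ be the Banach space of $\zz\in\Ct_T(B^r)$ with
$\zz_t,D^2\zz\in L^1_T(B^r)$. By \eqref{eq.heat}, the map
$\zz\mapsto(\zz_t-\cL\zz,\zz(0))$ is an isomorphism from $Y^r$ onto
$L^1_T(B^r)\times B^r$, with bounds independent of $T$. Let
$\cD=m(\partial_t+\uu\cdot\nabla)$. Since $r+1\ls s$ and $r+s>0$, Lemma
\ref{lem.prod} gives
\[
 \norm{\cD\zz-\zz_t}_{B^r}\lesssim\norm{m-1}_{B^s}\norm{\zz_t}_{B^r}
 +\norm{m\uu}_{B^{s-1}}\norm{D\zz}_{B^{r+1}}
 \lesssim\eps\norm{(\zz_t,D^2\zz)}_{B^r}.
\]
So $\zz\mapsto((\cD-\cL)\zz,\zz(0))$ is also such an isomorphism. After reversing
time, the same argument applies to $\varphi\mapsto((\cD+\cL)\varphi,\varphi(T))$.

Let $\zz\in Y^{s-1}$ solve $(\cD-\cL)\zz=-\nabla p$, $\zz(0)=\uu_0$. Then
$\norm{\zz}_{V_T}\lesssim\eps$, and it remains to show that $\ww=\uu-\zz$
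vanishes. As $\zz,D\zz\in L^1_T(L^\infty)$ and $\zz_t\in L^1_T(L^d)$, we may
multiply the equation for $m$ by $\zz$ to get
$\cD\zz=(m\zz)_t+\dive(m\zz\otimes\uu)$. Thus
$(m\ww)_t+\dive(m\ww\otimes\uu)=\cL\ww$ and $\ww(0)=0$, which means that
\[
 \int_0^T\langle\ww,(\cD+\cL)\varphi\rangle\,dt=0\qquad
 \text{for all }\varphi\in\CC^1([0,T];\mathcal S(\R^d))\text{ with }\varphi(T)=0.
\]
These functions are dense in $\{\varphi\in Y^{1-s}:\varphi(T)=0\}$: truncate the
dyadic series, and then approximate $\varphi_t$ in $L^1_T(L^2)$ by smooth
functions with spectrum in a fixed annulus. Since
$|\langle\ww,f\rangle|\lesssim\norm{\ww}_{B^{s-1}}\norm{f}_{B^{1-s}}$, the
identity extends to that space, which $\cD+\cL$ maps onto $L^1_T(B^{1-s})$.
Therefore $\ww=0$.
\end{proof}

\emph{Step 4: Uniqueness.} Let $(m',n',\uu')$ be a solution as in part (ii). If
it differs from $(m,n,\uu)$, there is by continuity a largest $t_0\gs0$ such that
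the two agree on $[0,t_0]$. We take $t_0$ as the initial time. The common data
then have size at most $Q_1\sigma$, and $(m'-1,n'-\nb)$ is $O(\sigma)$ in
$B^{s-1,s}$ on a short interval $[0,T]$, $T\ls T_0$.

On this interval the second class in (ii) is contained in the first. Indeed, let
$\uu'\in\CC([0,T];B^s)$. Then $m'\uu'\in\CC([0,T];B^s)$, so its high frequencies
are continuous in $B^{s-1}$. The same holds for its low frequencies, because
$m_0\uu_0\in B^{s-1}$ and $(m'\uu')_t$ is the divergence of an element of
$\CC([0,T];B^{s,s-1})$. Dividing by $m'$, we get $\uu'\in\CC([0,T];B^{s-1})$.

After shortening $T$, Lemma \ref{lem.reg} shows that both velocities are
$O(\sigma)$ in $V_T$. For small $\sigma$, their Lagrangian velocities lie in
$K_T$ by Lemmas \ref{lem.cv} and \ref{lem.flow}. Both are fixed points of $\Psi$
by \eqref{eq.mom}, so they are equal. Hence the flows, the Eulerian velocities
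and, by \eqref{eq.mass}, the masses agree on $[0,T]$. This contradicts the choice
of $t_0$ and proves Theorem \ref{thm.main}.\qed

\section{Stationary solutions}\label{sec.stat}

We return to the original units and prove Proposition \ref{prop.false}. Let
$\varpi=P(\mb,\nb)/C_0>0$. By \eqref{eq.P}, near $(\mb,\nb)$ the equation
$P(m,n)=P(\mb,\nb)$ is equivalent to $4k_0a_0n=\varpi^2+2\varpi\beta$. This is the
straight line
\[
 m-\mb=-\kappa(n-\nb),\qquad \kappa=a_0(1+2k_0/\varpi)>0.
\]
Let $h$ be a small positive multiple of a nonzero, nonnegative function in
$\CC_c^\infty(\R^d)$. The triple $(m,n,\uu)=(\mb-\kappa h,\nb+h,0)$ has constant
pressure, so it is a stationary solution of \eqref{eq.sys}. By Theorem
\ref{thm.main}(ii), it is the only solution with these data in the class
\eqref{eq.class}. For this solution,
\[
 M=h\left(\frac{ba_0(\mb+\kappa\nb)}{\mb(\mb-\kappa h)}-a\kappa\right).
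\]
The bracket vanishes for at most one value of $h$, whereas $h$ takes a whole
interval of values. Thus $M$ is a nonzero function with compact support that does
not depend on time, and $\int_0^\infty\norm{M}_{B^{s+1,s}}\,dt=\infty$.\qed

\begin{remark}
The variable $M$ is designed in \cite{HL} to represent the linear part of the
pressure. The nonlinear remainder, called $\mathbf H$ there, involves $\theta$,
which does not decay. The step that fails is in \cite[Subsection 2.3, Step 2]{HL},
where the norm of $\mathbf H$ in $L^1_T(B^{s-1})$ is bounded, uniformly in $T$, by
norms that are only $L^\infty$ in time. With $p$ as the unknown, every source term
contains a factor that is integrable in time, or two factors that are square
integrable.
\end{remark}

\appendix

\section{Besov spaces and changes of variables}

Let $(\Delta_k)_{k\in\mathbb Z}$ be the usual self-adjoint Littlewood--Paley
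operators, with symbols supported in $\frac34 2^k\ls|\xi|\ls\frac83 2^k$. We set
\[
 \norm{f}_{B^{r,r'}}=\sum_{k\ls0}2^{kr}\norm{f_k}_2
 +\sum_{k>0}2^{kr'}\norm{f_k}_2,\qquad B^r=B^{r,r}.
\]
For $r\ls s$, the elements of $B^r$ are required to satisfy $f=\sum f_k$, and
$B^r$ is a Banach space. For $s<r\ls s+1$, $f\in B^r$ means $\nabla f\in B^{r-1}$.
The space $B^{r,r'}$ is $B^r\cap B^{r'}$ if $r\ls r'$, and $B^r+B^{r'}$ if
$r\gs r'$. By Bernstein's inequality, $B^r\subset L^{2d/(d-2r)}$ for
$0\ls r\ls s$, and $\sum f_k$ converges in that Lebesgue space. In particular
$B^{s-1}\subset L^d$, and the elements of $B^s$ are continuous and vanish at
infinity.

We abbreviate $L^1(0,T;B)$ to $L^1_T(B)$, and likewise for other exponents. The
norm of $\Lt_T(B^{r,r'})$ is obtained by replacing $\norm{f_k}_2$ with
$\norm{f_k}_{L^\infty_T(L^2)}$. The subspace $\Ct_T(B^{r,r'})$ consists of the
elements that are continuous in time or, equivalently, whose blocks are continuous
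in $L^2$. The facts below are known (see \cite[Chapter 2]{BCD} and \cite{D14,DM});
we include the short proofs.

\begin{lemma}\label{lem.prod}
If $r,r'\ls s$ and $r+r'>0$, then
$\norm{fg}_{B^{r+r'-s}}\lesssim\norm{f}_{B^r}\norm{g}_{B^{r'}}$. The same holds
with all three norms taken in $\Lt_T$.
\end{lemma}

\begin{proof}
It suffices to bound the norm of $f_jg_l$ by
$C2^{jr+lr'}\norm{f_j}_2\norm{g_l}_2$ and to sum over $j,l$. If $j\ls l-3$, the
product has frequencies of size $2^l$ and
$\norm{f_jg_l}_2\lesssim2^{js}\norm{f_j}_2\norm{g_l}_2$, so the bound follows from
$r\ls s$. The case $l\ls j-3$ is symmetric. If $|j-l|\ls2$, only the blocks
$k\ls j+C$ occur, and
$\norm{\Delta_k(f_jg_l)}_2\lesssim2^{ks}\norm{f_j}_2\norm{g_l}_2$, so the bound
follows from $r+r'>0$. In each of these inequalities one may take the supremum in
time.
\end{proof}

In particular,
\begin{align}
 \norm{fg}_B&\lesssim\norm{f}_{B^s}\norm{g}_B
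 \quad\text{for }B=B^r\ (-s<r\ls s)\text{ and }B=B^{s,s-1},\label{eq.mult}\\
 \norm{fg}_{B^{s-1}}&\lesssim\norm{f}_{B^{s-1,s}}\norm{g}_{B^{s,s-1}}.
 \label{eq.hyb}
\end{align}

\begin{lemma}\label{lem.an}
Let $B$ be $B^s$, $B^{s-1,s}$ or $\Ct_T(B^{s-1,s})$. Let $\Phi$ be a function of
several variables, analytic near $0$, with $\Phi(0)=0$. If $f$ and $g$ are small
in $B$, then $\Phi(f)\in B$ and $\norm{\Phi(f)-\Phi(g)}_B\lesssim\norm{f-g}_B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.prod}, $B$ is a Banach algebra. Sum the power series of $\Phi$
in $B$.
\end{proof}

We call $X:[0,T]\times\R^d\to\R^d$ \emph{admissible} if
$X-\id\in\CC([0,T];L^\infty)$ and $\norm{DX(t)-I}_{B^s}\ls\eps_0$ for all $t$.
Here $\eps_0=\eps_0(d)$ is so small that $\norm{DX-I}_\infty\ls\frac12$ and that,
by Lemma \ref{lem.an} and \eqref{eq.mult}, multiplication by $(DX)^{\pm1}$ and by
$J^{\pm1}=(\det DX)^{\pm1}$ is bounded on $B^r$ for $0\ls r\ls s$. Each $X(t)$ is
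then a bi-Lipschitz $\CC^1$ diffeomorphism of $\R^d$.

\begin{lemma}\label{lem.cv}
If $X$ is admissible, the operators $f\mapsto f\circ X$ and
$f\mapsto f\circ X^{-1}$ are bounded on $B^r$ at each time for $0\ls r\ls s+1$,
and on $\Ct_T(B^r)$ for $0\ls r\ls s$. The bounds depend only on $d$ and $r$, and
they carry over to sums and intersections of these spaces.
\end{lemma}

\begin{proof}
We treat the two operators together and denote either by $U$. Consider the
property
\begin{equation}\tag{$*_r$}
 \norm{\Delta_kU\Delta_j}_{L^2\to L^2}\lesssim2^{(j-k)r}\qquad(j,k\in\mathbb Z).
\end{equation}
It holds if $U$ is bounded on $B^r$. Conversely, suppose that $(*_{r_0})$ and
$(*_{r_1})$ hold, with $r_0<r<r_1$ and $0\ls r\ls s$. Writing
$f=\sum_j\Delta_j(f_{j-1}+f_j+f_{j+1})$, we get, for some $\delta>0$,
\begin{equation}\label{eq.schur}
 2^{kr}\norm{\Delta_kUf}_2\lesssim\sum_j2^{-\delta|j-k|}\,2^{jr}\norm{f_j}_2.
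\end{equation}
So $U$ is bounded on $B^r$.

As $X$ is bi-Lipschitz, $\norm{Uf}_2\lesssim\norm{f}_2$ and
$\norm{\nabla Uf}_2\lesssim\norm{\nabla f}_2$. These give $(*_0)$ and $(*_1)$, and
hence boundedness on $B^{1/2}$. The adjoints, $g\mapsto(g/J)\circ X^{-1}$ and
$g\mapsto J\,(g\circ X)$, are then bounded on $B^{1/2}$ as well, which gives
$(*_{-1/2})$ for $U$. Thus $U$ is bounded on $B^r$ for $0\ls r<1$. By the chain
rule,
\[
 D(f\circ X)=(Df\circ X)\,DX,\qquad
 D(f\circ X^{-1})=\big(Df\,(DX)^{-1}\big)\circ X^{-1},
\]
so boundedness on $B^r$, $0\ls r\ls s$, implies boundedness on $B^{r+1}$. This
covers all $r\in[0,s+1]$.

We now have $(*_{-1/2})$ and $(*_{s+1})$ uniformly in time. So \eqref{eq.schur}
holds for $0\ls r\ls s$, and we may take the supremum in time before summing over
$k$. Finally, $U$ is strongly continuous in time on $L^2$, as one checks on
continuous functions with compact support. If $f\in\Ct_T(B^r)$, each $\Delta_kUf$
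is therefore a uniformly convergent sum of continuous $L^2$-valued functions.
\end{proof}

\begin{lemma}\label{lem.flow}
Let $T<\infty$ and $\uu\in V_T$, with $\norm{\uu}_{L^1_T(B^{s+1})}$ small. Then the
flow $X=\id+\int_0^t\uu\circ X\,d\tau$ is admissible, and
$\norm{DX(t)-I}_{B^s}\lesssim\norm{\uu}_{L^1_T(B^{s+1})}$ for all $t$.
\end{lemma}

\begin{proof}
Since $\uu,D\uu\in L^1_T(L^\infty)$, the Picard iterates $X^0=\id$,
$X^{i+1}=\id+\int_0^t\uu\circ X^i\,d\tau$ converge uniformly to $X$. If $X^i$ is
admissible, Lemma \ref{lem.cv} with $r=s+1$ gives
\[
 \norm{DX^{i+1}(t)-I}_{B^s}\ls C\norm{\uu}_{L^1_T(B^{s+1})}\ls\eps_0.
\]
So all the iterates are admissible, and the bound passes to $X$ by Fatou's lemma.
The function $DX(t)-I$ is the sum of its blocks because $X(t)-\id$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and
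Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer,
2011.

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a
2D viscous shallow water equations and convergence to the quasi-geostrophic model,
\emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{CD} F. Charve and R. Danchin, A global existence result for the
compressible Navier--Stokes equations in the critical $L^p$ framework, \emph{Arch.
Ration. Mech. Anal.} 198 (2010), 233--271.

\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, Global well-posedness for
compressible Navier--Stokes equations with highly oscillating initial velocity,
\emph{Comm. Pure Appl. Math.} 63 (2010), 1173--1224.

\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible
Navier--Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible
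Navier--Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014), 753--791;
arXiv:1201.6203.

\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the
incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure
Appl. Math.} 65 (2012), 1458--1480.

\bibitem{DT} R. Danchin and P. Tolksdorf, Critical regularity issues for the
compressible Navier--Stokes system in bounded domains, arXiv:2201.03823.

\bibitem{EK} S. Evje and K. H. Karlsen, Global existence of weak solutions for a
viscous two-phase model, \emph{J. Differential Equations} 245 (2008), 2660--2703.

\bibitem{HL} C. Hao and H.-L. Li, Well-posedness for a multi-dimensional viscous
liquid-gas two-phase flow model, \emph{SIAM J. Math. Anal.} 44 (2012),
1304--1332; arXiv:1107.4179. Our references are to the arXiv text.

\bibitem{H} B. Haspot, Existence of global strong solutions in critical spaces for
barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 427--460.

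\bibitem{LNW} F. Li, J. Ni and Y. Wang, Low Mach number limit and optimal time
decay rates of the compressible Navier--Stokes-transport system in critical Besov
spaces, arXiv:2602.02019.

\bibitem{LM} P.-L. Lions and N. Masmoudi, Uniqueness of mild solutions of the
Navier--Stokes system in $L^N$, \emph{Comm. Partial Differential Equations} 26
(2001), 2211--2226.

\bibitem{WLC} Z. Wu, M. Liu and J. Cai, Global strong solution to the inviscid
liquid-gas two-phase flow model in $L^p$ framework, arXiv:2404.04836.

\bibitem{YZZ} L. Yao, T. Zhang and C. Zhu, Existence and asymptotic behavior of
global weak solutions to a 2D viscous liquid-gas two-phase flow model, \emph{SIAM
J. Math. Anal.} 42 (2010), 1874--1897.

\bibitem{ZLZ} X. Zhai, Y. Li and F. Zhou, Global strong solutions to the
compressible Navier--Stokes system with potential temperature transport,
arXiv:2107.05350.

\end{thebibliography}

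\end{document}
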